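# Complete small-time expansions for local jump-diffusion models with infinite jump activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a jump-diffusion $X$ in $\mathbb R^d$ with smooth coefficients and a possibly state-dependent jump intensity that is smooth outside the origin. Away from the starting point, we expand the law of $X_t$ in powers of $t$ to every order. The coefficients are the off-diagonal kernels of the powers of the generator. Neither ellipticity nor a flow of diffeomorphisms is required. If the diffusion is uniformly elliptic, the expansion also holds for the transition density and all its derivatives in the terminal variable. Without ellipticity the density expansion can fail. We give sharp conditions on the small jumps under which it survives and, for Lévy processes, a necessary and sufficient condition on the exponent. As an application, out-of-the-money option prices are expanded to every order.

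**Keywords:** local jump-diffusion models; option pricing; small-time asymptotic expansion; transition densities; transition distributions.

## 1. Introduction

A Markov process with jumps that starts at $x$ is found near $y\ne x$ after a short time mainly because it has made one large jump. Léandre [15] made this precise for pure-jump stochastic differential equations (SDEs), showing that $p_t(x,y)/t$ converges to the density of the jump kernel. Ishikawa [11] and Picard [20] treated points that can only be reached in several jumps.

Higher-order terms were first investigated for one-dimensional Lévy processes, by Rüschendorf and Woerner [21]. Figueroa-López and Houdré [6] corrected their coefficients and expanded the tail probabilities to every order. The corresponding density expansions, in [6] and in Figueroa-López, Gong and Houdré [5], assume a priori bounds on the transition density away from the origin. See also [1] for subordinators, and [17] for approximations of a different kind, obtained by expanding the coefficients of the generator.

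For state-dependent models of infinite activity, Figueroa-López, Luo and Ouyang [8, Theorems 4.1 and 5.2] obtained second-order expansions of the tail probability and of the density in dimension one. They require the jump maps $x\mapsto x+\gamma(x,\zeta)$ to be diffeomorphisms and, for the density, the volatility to be bounded below. Figueroa-López and Luo [7] extended the second-order tail expansion to state-dependent intensities with stable-like small jumps. They keep both non-degeneracy conditions, but need only four derivatives of the coefficients. These two papers are the closest earlier work known to us.

We consider, in any dimension, the process with generator

$$
Lf(x)=b(x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(Q(x)\nabla^2f(x)\big)
+\int\big[f(x+\gamma(x,\zeta))-f(x)-\mathbf 1_{|\zeta|\le1}\gamma(x,\zeta)\cdot\nabla f(x)\big]h(x,\zeta)\,d\zeta. \tag{1.1}
$$

Each power $L^n$ has a smooth kernel $a_n(x,y)$ off the diagonal. Our first result (Theorem 4.1) is that, for every $N$,

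$$
\mathbb P(X_t(x)\in dy)=\sum_{n=1}^N\frac{t^n}{n!}\,a_n(x,y)\,dy+O(t^{N+1})\qquad(y\neq x), \tag{1.2}
$$

locally in total variation. Both non-degeneracy conditions of [7, 8] just mentioned are removed.

It is natural to ask whether (1.2) always holds for densities. The answer is no, and we locate the obstruction.

* For uniformly elliptic $Q$, it holds with all $y$-derivatives and no further condition (Theorem 5.2).
* For degenerate $Q$, consider a Lévy-driven SDE whose Lévy density satisfies a mild growth condition. If $d=1$ or $Q=0$, it suffices that the compensating drift is not too large relative to the jump rate. For arbitrary $Q$, it suffices that the rate of jumps larger than $r$ grows faster than $\log^2(1/r)$. Both conditions are sharp (Theorem 5.3).
* For Lévy processes there is an exact criterion that needs no growth condition (Theorem 5.4). It characterizes the processes for which the a priori bounds on derivatives of the density, of the kind assumed in [6], are true.

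We retain Léandre's separation of small and large jumps, as well as the smooth truncation and iterated Dynkin formula of [6, 8]. Adjoints of the small-jump generator also appear in [8, Lemma C.2], and Fournier [9] used analytic propagation of smoothness to handle non-constant jump rates. What gives all orders here is a decomposition at the *last* large jump, whose smooth kernel absorbs derivatives in both variables. For degenerate densities, we replace Malliavin calculus by an exponentially weighted energy estimate in the manner of Davies [3]. The exponent of the weight is logarithmic in the frequency, as in the theory of infinitely degenerate hypoelliptic operators [14, 18].

Section 2 contains the assumptions and defines the $a_n$. Section 3 collects the tools. Distributions, densities and option prices are treated in Sections 4, 5 and 6. The longer proofs are in the appendices.

## 2. Setup, assumptions and notation

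We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives, $\|\cdot\|_q$ for the $L^q$ norm, and $W^{k,q}$, $H^k$ for the usual Sobolev spaces. The following conditions are in force throughout.

**(A1)** $b,Q\in C_b^\infty$, and $Q(x)$ is symmetric and non-negative definite.

**(A2)** $\gamma:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ is smooth, $\gamma(x,0)=0$, all its derivatives of positive order are bounded, and $\partial_\zeta\gamma$ has a bounded inverse.

**(A3)** $h\ge0$ is smooth on $\{\zeta\ne0\}$. For each $\varepsilon>0$, it is bounded with all its derivatives on $\{|\zeta|\ge\varepsilon\}$. For every multi-index $\alpha$,
$$\int(1\wedge|\zeta|^2)\sup_x|\partial_x^\alpha h(x,\zeta)|\,d\zeta<\infty .$$

**(A4)** For each $x$, the martingale problem for $(L,C_b^\infty)$ started at $x$ has at most one solution.

Existence follows from Lemma 3.1 below, and we denote the solution by $X(x)$.

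**Remark 2.1.** Condition (A4) is automatic in the two main cases.

If $h=h(\zeta)$, then $X$ solves an SDE driven by a Wiener process and a Lévy process. This SDE is pathwise unique, because $Q^{1/2}$ is Lipschitz [22, Theorem 5.2.3]. Thus, for $d=1$, conditions (C1)–(C3) of [8] imply (A1)–(A4), and their condition (C4) is not assumed.

If $Q$ is everywhere invertible, (A4) follows from Stroock's theorem [12, Theorem III.2.34]. That theorem gives uniqueness when the drift is bounded, $Q$ is bounded, continuous and invertible, and the integral of $1\wedge|z|^2$ over each Borel set against the jump kernel is bounded and continuous in $x$.

Fix $c_0$ with $|\gamma(x,\zeta)|\le c_0|\zeta|$. Since $\partial_x\gamma(x,0)=0$, there is $\varepsilon_0\in(0,1/2)$ such that $|\partial_x\gamma|\le1/2$ for $|\zeta|\le\varepsilon_0$. For these $\zeta$, the map $\Theta_\zeta(x):=x+\gamma(x,\zeta)$ is automatically a diffeomorphism.

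Fix a smooth probability density $\varrho$ supported in $[1/2,1]$. For $0<\varepsilon\le\varepsilon_0$, put

$$
\phi_\varepsilon(\zeta):=\int\mathbf 1_{\{|\zeta|>\varepsilon s\}}\varrho(s)\,ds,\qquad h_\varepsilon:=\phi_\varepsilon h,\qquad \bar h_\varepsilon:=h-h_\varepsilon .
$$

By Hadamard's theorem, $\gamma(x,\cdot)$ is a diffeomorphism of $\mathbb R^d$. The large jumps are therefore described by

$$
K_\varepsilon f(x):=\int f(x+\gamma(x,\zeta))h_\varepsilon(x,\zeta)\,d\zeta=\int g_\varepsilon(x,y)f(y)\,dy,\qquad
g_\varepsilon(x,y):=\frac{h_\varepsilon(x,\zeta)}{|\det\partial_\zeta\gamma(x,\zeta)|}\bigg|_{\gamma(x,\zeta)=y-x}.
$$

Set

$$\lambda_\varepsilon:=\int h_\varepsilon \,d\zeta,\qquad b_\varepsilon:=b-\int_{|\zeta|\le1}\gamma h_\varepsilon \,d\zeta,\qquad R_\zeta f:=f\circ\Theta_\zeta-f-\gamma(\cdot,\zeta)\cdot\nabla f.$$

Then $L=A_\varepsilon+K_\varepsilon$, where

$$
A_\varepsilon:=G_\varepsilon-\lambda_\varepsilon,\qquad
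G_\varepsilon f:=b_\varepsilon\cdot\nabla f+\tfrac12\operatorname{tr}(Q\nabla^2f)+I_\varepsilon f,\qquad
I_\varepsilon f:=\int\bar h_\varepsilon(\cdot,\zeta)R_\zeta f\,d\zeta .
$$

A star denotes the formal adjoint for Lebesgue measure. Thus $I_\varepsilon^*u=\int R_\zeta^*(\bar h_\varepsilon(\cdot,\zeta)u)\,d\zeta$, with

$$R_\zeta^*u=(u\circ\Theta_\zeta^{-1})\det\nabla\Theta_\zeta^{-1}-u+\operatorname{div}(\gamma(\cdot,\zeta)u).$$

The next lemma is proved in Appendix C.

**Lemma 2.1.** *Let $k\ge0$ be an integer.*

1. *$g_\varepsilon\in C_b^\infty(\mathbb R^{2d})$, $\sup_x\|g_\varepsilon(x,\cdot)\|_{H^k}<\infty$, and $K_\varepsilon$ is bounded on $C_b^k$.*
2. *$A_\varepsilon$ and $A_\varepsilon^*$ are bounded from $W^{k+2,q}$ to $W^{k,q}$ for $q=1,2,\infty$. For each $j\in\mathbb Z$, $\|I_\varepsilon\|_{H^{j+2}\to H^j}\to0$ as $\varepsilon\to0$.*
3. *If $f$ vanishes on $B(x,r)$ and $r>nc_0\varepsilon$, then $A_\varepsilon^nf(x)=0$.*

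For $|x-y|>nc_0\varepsilon$, define

$$
a_n(x,y):=\sum_{i+j=n-1}L_x^{\,i}\,(A^*_{\varepsilon,y})^{j}\,g_\varepsilon(x,y), \tag{2.1}
$$

where the subscripts indicate the variable acted on. By Lemma 2.1, the right-hand side belongs to $C_b^\infty(\mathbb R^{2d})$. The identity

$$
L^n=A_\varepsilon^n+\sum_{i+j=n-1}L^iK_\varepsilon A_\varepsilon^j \tag{2.2}
$$

and Lemma 2.1(3) give

$$
L^nf(x)=\int a_n(x,y)f(y)\,dy\qquad\text{for }f\in C_c^\infty(\{y:|y-x|>nc_0\varepsilon\}). \tag{2.3}
$$

Hence $a_n$ does not depend on $\varepsilon$. It is defined for all $x\neq y$, and its derivatives of every order are bounded on $\{|x-y|\ge\eta\}$ for each $\eta>0$. In particular, $a_1$ is the density of the jump kernel, and

$$a_2(x,y)=(A_{\varepsilon,x}+A^*_{\varepsilon,y})g_\varepsilon(x,y)+\int g_\varepsilon(x,z)g_\varepsilon(z,y)\,dz.$$

## 3. Probabilistic and analytic tools

### 3.1. Regularization and iterated Dynkin's formula

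Fix $\varepsilon\le\varepsilon_0$. For $0<\iota\le\varepsilon/2$, the *regularized model* is obtained by replacing $Q$ with $Q+\iota\,\mathrm{Id}$ and $h$ with $\phi_\iota h$. This does not change $K_\varepsilon$, $\lambda_\varepsilon$ or $b_\varepsilon$, and the bounds of Lemma 2.1 hold uniformly in $\iota$.

When working in this model we omit $\iota$ from the notation and write $A=A_\varepsilon$, $K=K_\varepsilon$, $g=g_\varepsilon$. **Constants never depend on $\iota$, on the starting point, or on $t\in(0,1]$.**

In the regularized model, $A$ and $A^*$ are uniformly elliptic operators with $C_b^\infty$ coefficients, perturbed by integral operators. The kernels of the latter are non-negative, lie in $C_b^\infty$, and vanish outside a strip around the diagonal. Classical parabolic theory and bounded perturbation therefore apply:

* $A$ generates a sub-Markov semigroup $S_t$, and $A^*$ generates its adjoint $S_t^*$.
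* Both semigroups preserve $C_b^\infty$ and $\mathcal W:=\bigcap_kW^{k,1}$, and solve the corresponding Cauchy problems in these spaces.
* $L=A+K$ generates a Markov semigroup $P_t$, and

$$
P_tf=S_tf+\int_0^tP_{t-s}KS_sf\,ds. \tag{3.1}
$$

Formula (3.1) is the decomposition at the last large jump. For $f\in C_b^\infty$, iterating Dynkin's formula gives

$$
\Big\|P_tf-\sum_{n=0}^{N}\frac{t^n}{n!}L^nf\Big\|_\infty\le\frac{t^{N+1}}{(N+1)!}\|L^{N+1}f\|_\infty . \tag{3.2}
$$

The same holds for the pair $(S_t,A)$, and for the original process $X$.

**Lemma 3.1.** *For $f\in\mathcal W$, $\|S_tf\|_1\le C\|f\|_1$. For $f\in C_b^\infty$, as $\iota\to0$, the quantities $P_tf(x)$ and $L^nf(x)$ of the regularized model converge to $\mathbb Ef(X_t(x))$ and to the original $L^nf(x)$.*

The proof is in Appendix C.

### 3.2. Estimates for the small-jump semigroup

**Lemma 3.2.** *If $(N+1)c_0\varepsilon<\eta/2$ and $f\in C_b^\infty$ vanishes on $B(x,\eta)$, then $|S_tf(x)|\le Ct^{N+1}\|f\|_\infty$.*

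*Proof.* Take a smooth $0\le\theta\le1$ that vanishes on $B(x,\eta/2)$ and equals $1$ outside $B(x,\eta)$. Then $|S_tf(x)|\le\|f\|_\infty S_t\theta(x)$. By Lemma 2.1(3), $A^n\theta(x)=0$ for $n\le N$. Now apply (3.2) to $(S_t,A)$. ∎

**Lemma 3.3.** *If $h=h(\zeta)$, then $\|S_tf\|_{H^j}\le C_j\|f\|_{H^j}$ for all $j\in\mathbb Z$ and $f\in\mathcal W$.*

Estimates of this type are known for degenerate integro-differential equations [2, 16]. A short proof is included in Appendix C.

## 4. Complete expansion for the transition distributions

**Theorem 4.1.** *Assume (A1)–(A4), and let $N\ge1$ and $\eta>0$. There is $C<\infty$ such that*

$$
\Big|\,\mathbb Ef(X_t(x))-\sum_{n=1}^N\frac{t^n}{n!}\int a_n(x,y)f(y)\,dy\,\Big|\le Ct^{N+1}\big(\|f\|_\infty+\|f\|_1\big) \tag{4.1}
$$

*for all $x\in\mathbb R^d$, all $0<t\le1$, and all bounded integrable Borel functions $f$ vanishing on $B(x,\eta)$. Here $\|f\|_\infty$ is the supremum of $|f|$.*

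*Suppose in addition that every derivative of $h$ in $(x,\zeta)$ satisfies*

$$
\sup_x\int_{|\zeta|\ge1}|\partial^\alpha h(x,\zeta)|\,d\zeta<\infty. \tag{4.2}
$$

*Then $f$ need not be integrable and $\|f\|_1$ can be omitted. That is, the expansion holds in total variation outside $B(x,\eta)$.*

The proof is in Appendix A. Tail probabilities do not require (4.2). Suppose that $f=f_0+f_1$, where $f_0$ is bounded, integrable and zero near $x$, and $f_1\in C_b^\infty$. Define

$$L^nf(x):=\int a_n(x,y)f_0(y)\,dy+L^nf_1(x).$$

Adding (4.1) for $f_0$ and (3.2) for $f_1$ gives the following statement. It also shows that this definition does not depend on the decomposition.

**Corollary 4.2.** *For such $f$ and every $N\ge1$,*

$$
\mathbb Ef(X_t(x))=f(x)+\sum_{n=1}^N\frac{t^n}{n!}L^nf(x)+O(t^{N+1}).
$$

*In particular, if $d=1$, then uniformly in $x\in\mathbb R$ and $y\ge\eta$,*

$$
\mathbb P(X_t(x)\ge x+y)=\sum_{n=1}^N\frac{t^n}{n!}\,L^n\mathbf 1_{[x+y,\infty)}(x)+O(t^{N+1}).
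$$

For the last assertion, take for $f_1$ a translate of a fixed smooth step function, so that $f_0$ is supported in $[x+y,x+y+1]$. The case $N=2$, $h=h(\zeta)$ is the tail expansion of [8].

**Remark 4.1.** Condition (A2), like its counterpart in [8], excludes $\gamma(x,\zeta)=c(x)\zeta$ with non-constant $c$. However, the bounds on derivatives of $\gamma$ for $|\zeta|>1$ enter the proofs only through the properties of $g_\varepsilon$ and $K_\varepsilon$. Suppose that $c,c^{-1}\in C_b^\infty$ and that, for some $\delta>0$ and all $\alpha,\alpha'$,

$$|\partial_x^{\alpha'}\partial_\zeta^\alpha h|\le C_{\alpha,\alpha'}|\zeta|^{-d-\delta-|\alpha|}\qquad(|\zeta|\ge1).$$

Then every derivative of $g_\varepsilon$ is $O((1+|x-y|)^{-d-\delta})$, so all our results apply to this model as well.

## 5. Expansion for the transition densities

We say that the **density expansion (DE)** holds if, for every $N\ge1$, $k\ge0$ and $\eta>0$, there are $t_0>0$ and $C<\infty$ with the following property. For all $x$ and $0<t\le t_0$, the law of $X_t(x)$ has a $C^k$ density $p_t(x,\cdot)$ on $U_\eta(x):=\{y:|y-x|>\eta\}$, and

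$$
\max_{|\alpha|\le k}\ \sup_{y\in U_\eta(x)}\Big|\partial_y^\alpha\Big(p_t(x,y)-\sum_{n=1}^N\frac{t^n}{n!}a_n(x,y)\Big)\Big|\le Ct^{N+1}. \tag{5.1}
$$

### 5.1. A criterion and the elliptic case

Since Theorem 4.1 holds to every order, even a very crude bound on the density is enough.

**Proposition 5.1.** *Fix $k\ge0$ and $\vartheta\in(0,1]$. Suppose that for every $\eta>0$ there are $m\ge0$, $t_0\in(0,1]$ and $C$ such that the law of $X_t(x)$ has a density on $U_\eta(x)$ with*

$$\sup_x\|p_t(x,\cdot)\|_{C^{k,\vartheta}(U_\eta(x))}\le Ct^{-m}\qquad(0<t\le t_0).$$

*Then (5.1) holds for this $k$ and all $N,\eta$. In particular, (DE) is equivalent to the validity of such bounds for every $k$.*

*Proof.* Let $y\in U_\eta(x)$ and $B=B(y,\eta/2)\subset U_{\eta/2}(x)$. For $M\ge N$, put $u=p_t(x,\cdot)-\sum_{n\le M}t^na_n(x,\cdot)/n!$. Theorem 4.1 gives $\|u\|_{L^1(B)}\le C_Mt^{M+1}$, and the hypothesis gives $\|u\|_{C^{k,\vartheta}(B)}\le C_Mt^{-m}$. Comparing $u$ with its mollification at scale $\delta\le\eta/4$ yields

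$$|\partial^\alpha u(y)|\le C_M\big(\delta^\vartheta t^{-m}+\delta^{-d-k}t^{M+1}\big)\qquad(|\alpha|\le k).$$

Take $\delta=\frac\eta4t^{(N+1+m)/\vartheta}$. If $M$ is large enough, the right-hand side is $O(t^{N+1})$. So are the terms of the sum with $N<n\le M$. Conversely, (DE) implies the bounds with $m=0$. ∎

**Theorem 5.2.** *Assume (A1)–(A3) and $Q\ge\delta\,\mathrm{Id}$ for some $\delta>0$. Then $X_t(x)$ has a smooth density for $0<t\le1$, and (DE) holds with $t_0=1$.*

The case $d=1$, $N=2$, $k=0$, $h=h(\zeta)$ contains the density expansion of [8], now without any condition on $1+\partial_x\gamma$.

### 5.2. Degenerate diffusion

Let $h=h(\zeta)$. We call $h$ **tame** if each derivative of $h$ is $O(|\zeta|^{-m})$ at the origin, with $m$ depending on the derivative, and

$$\int_{|\zeta|\le1}|\zeta|^{2-\kappa}h(\zeta)\,d\zeta<\infty\quad\text{for some }\kappa\in(0,2).$$

No lower bound on $h$ is involved. Put

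$$
\lambda(r):=\int_{|\zeta|>r}h(\zeta)\,d\zeta,\qquad \beta(r):=\Big|\int_{r<|\zeta|\le1}\zeta\,h(\zeta)\,d\zeta\Big|,
$$

and consider the following conditions.

**(B1)** For every $\delta>0$, $\displaystyle\sup_{0<r<1/2}\Big\{\beta(r)-\frac{\delta\,\lambda(r)}{\log(1/r)}\Big\}<\infty$.

**(B2)** $\lambda(r)/\log^2(1/r)\to\infty$ as $r\to0$.

By the Cauchy–Schwarz inequality, $\beta(r)\le C\lambda(r)^{1/2}$. Hence (B2) implies (B1). Condition (B1) also holds whenever $h$ is symmetric or the jumps have finite variation.

**Theorem 5.3.** *Assume (A1)–(A3), with $h=h(\zeta)$ tame.*

1. *Suppose that $Q\ge c\,(\operatorname{tr}Q)\,\mathrm{Id}$ for some $c>0$. This is no restriction if $d=1$, and it allows $Q$ to vanish. Then (B1) implies (DE). If $Q\equiv0$, then (B1) is also necessary for (DE).*
2. *For arbitrary $Q$, (B2) implies (DE). If $X$ is a Lévy process with $0<\operatorname{rank}Q<d$, then (B2) is also necessary for (DE).*

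Here and below, "Lévy process" means that $b,Q$ are constant, $\gamma(x,\zeta)=\zeta$ and $h=h(\zeta)$. For Lévy processes with tame $h$, Theorems 5.2 and 5.3 give a full classification:

| rank of $Q$ | (DE) holds |
|---|---|
| $d$ | always |
| between $1$ and $d-1$ | if and only if (B2) |
| $0$ | if and only if (B1) |

In dimension one, part 1 covers SDEs driven by stable, CGMY, normal inverse Gaussian, variance gamma, Merton and Kou jumps, with any $Q$ satisfying (A1). The threshold $\log^2$ in (B2) should be compared with the threshold $\log$ in the Hartman–Wintner condition, which governs smoothness at a fixed time (see [13]).

**Example 5.1.** Condition (B1) cannot be dropped even for $d=1$. We use a lacunary Lévy measure, in the tradition of Orey [19]. Take a non-zero $0\le\psi\in C_c^\infty((1,2))$, let $r_1=1/4$ and $r_{j+1}=\exp(-r_j^{-2})$, and set

$$h(\zeta)=e^{-\zeta^2}+\sum_{j\ge1}r_j^{-5/2}\psi(\zeta/r_j).$$

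This $h$ is strictly positive and tame. At $r=2r_{j+1}$,

$$\lambda(r)\asymp r_j^{-3/2},\qquad \beta(r)\asymp r_j^{-1/2},\qquad \log(1/r)\sim r_j^{-2},$$

so (B1) fails. The associated pure-jump Lévy process satisfies every hypothesis of [8] except the lower bound on the volatility. By Appendix B.3, its densities do not even stay bounded, as $t\to0$, on some compact subset of $\mathbb R\setminus\{0\}$.

### 5.3. An exact criterion for Lévy processes

For a Lévy process, tameness can be dispensed with. Fix $\varepsilon\le\varepsilon_0$ and define the entire function

$$
\Psi(z):=b_\varepsilon\cdot z+\tfrac12Qz\cdot z-\lambda_\varepsilon+\int(e^{z\cdot\zeta}-1-z\cdot\zeta)\bar h_\varepsilon(\zeta)\,d\zeta,\qquad z\in\mathbb C^d .
$$

**Theorem 5.4.** *Let $X$ be a Lévy process satisfying (A3). Then (DE) holds if and only if, for every $R>0$,*

$$
\limsup_{|\xi|\to\infty}\ \sup_{u\in\mathbb R^d,\ |u|\le R\log|\xi|}\ \frac{\operatorname{Re}\Psi(u+i\xi)}{\log|\xi|}<\infty. \tag{5.2}
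$$

Theorems 5.2–5.4 are proved in Appendix B.

**Remark 5.1.** For general degenerate, non-constant $Q$, we do not obtain a necessary and sufficient condition on the coefficients. For densities with both a degenerate diffusion and a state-dependent intensity, we have only Proposition 5.1. We make no claim that the series (1.2) converges.

## 6. The option price expansion

Let $d=1$, and suppose that the stock price $e^{X_t(x)}$ is a martingale under the pricing measure $\mathbb P$.

**Theorem 6.1.** *Let $y>x$ and $f(z):=(e^y-e^z)_+$. Under (A1)–(A4), for every $N\ge1$,*

$$
\mathbb E\big(e^{X_t(x)}-e^y\big)_+=\sum_{n=1}^N\frac{t^n}{n!}L^nf(x)+O(t^{N+1}).
$$

*Proof.* By put–call parity, the left-hand side equals $\mathbb Ef(X_t(x))-f(x)$. The function $f$ is the sum of a $C_b^\infty$ function and a bounded function supported in a small neighbourhood of $y$. Apply Corollary 4.2. ∎

The first term was found in [8] and the second in [7]. No exponential moment is needed beyond the martingale property.

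## Appendix A: Proof of the distribution expansion

Choose $\varepsilon$ with $(N+1)c_0\varepsilon<\eta/2$. We first work in the regularized model, with $f\in C_c^\infty(U_\eta(x))$. By Lemma 3.2, the first term of (3.1) at $x$ is $O(t^{N+1}\|f\|_\infty)$. We expand the second term in $s$ and then in $t-s$.

*After the last large jump.* For $u\in C_b^\infty$ we have $\frac d{ds}\int u\,S_sf=\int(A^*u)\,S_sf$. Taylor's formula with $u=g(z,\cdot)$ gives

$$
KS_sf(z)=\sum_{j=0}^{N-1}\frac{s^j}{j!}F_j(z)+\int_0^s\frac{(s-s')^{N-1}}{(N-1)!}\int\big((A_y^*)^Ng\big)(z,y)\,S_{s'}f(y)\,dy\,ds', \tag{A.1}
$$

where

$$F_j(z):=KA^jf(z)=\int\big((A_y^*)^jg\big)(z,y)f(y)\,dy.$$

Each $(A^*_y)^jg$ lies in $C_b^\infty(\mathbb R^{2d})$. By Lemma 3.1, the remainder in (A.1) is therefore at most $Cs^N\|f\|_1$, uniformly in $z$. Also, $\|F_j\|_{C_b^k}\le C_k\|f\|_1$ for every $k$.

*Before the last large jump.* By (3.2) and Lemma 2.1,

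$$
P_{t-s}F_j(x)=\sum_{i=0}^{N-1-j}\frac{(t-s)^i}{i!}L^iF_j(x)+O(t^{N-j}\|f\|_1).
$$

Insert both expansions in (3.1) and use

$$\int_0^t\frac{(t-s)^i s^j}{i!\,j!}\,ds=\frac{t^{i+j+1}}{(i+j+1)!}.$$

The coefficient of $t^n/n!$ is $\sum_{i+j=n-1}L^iKA^jf(x)$. By (2.2) and Lemma 2.1(3), this equals $L^nf(x)$. Thus

$$
\Big|P_tf(x)-\sum_{n=1}^N\frac{t^n}{n!}L^nf(x)\Big|\le Ct^{N+1}(\|f\|_\infty+\|f\|_1).
$$

Letting $\iota\to0$, Lemma 3.1 and (2.3) give (4.1) for $f\in C_c^\infty(U_\eta(x))$.

Now let $f$ be a Borel function as in the theorem. It can be approximated in $L^1(\mathbb P(X_t(x)\in dy)+dy)$ by functions in $C_c^\infty(U_{\eta/2}(x))$ that are bounded by $\|f\|_\infty$. The result just proved, applied with $\eta/2$, gives (4.1).

Finally, assume (4.2). A change of variables shows that every derivative of $g(z,y)$ is integrable in $y$, uniformly in $z$. By Lemma 2.1(2) with $q=1$, the same is true of $(A_y^*)^jg$. Since $\|S_sf\|_\infty\le\|f\|_\infty$, we can replace $\|f\|_1$ by $\|f\|_\infty$ in every estimate above. This is the total variation bound. ∎

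## Appendix B: Proofs of the density expansions

We shall use the following consequence of (3.1) and Lemma 2.1(1):

$$
|P_tf(x)-S_tf(x)|\le C_k\sup_{s\le t}\|S_sf\|_{H^{-k}}. \tag{B.1}
$$

### B.1. Proof of Theorem 5.2

Fix an integer $k>d/2$ and work in the regularized model. By Gårding's inequality, there is $c>0$ such that, for $|j|\le k$,

$$\big\langle\tfrac12\operatorname{tr}(Q\nabla^2f),f\big\rangle_{H^j}\le-2c\|f\|^2_{H^{j+1}}+C\|f\|_{H^j}^2.$$

By Lemma 2.1(2), we can choose $\varepsilon$ so that $|\langle I_\varepsilon f,f\rangle_{H^j}|\le c\|f\|^2_{H^{j+1}}$ for these $j$. The remaining terms of $A$ have order at most one and contribute $O(\|f\|^2_{H^j})$. Hence $v_t=S_tf$ satisfies

$$
\frac d{dt}\|v_t\|^2_{H^j}\le-2c\|v_t\|^2_{H^{j+1}}+C\|v_t\|^2_{H^j}\qquad(|j|\le k).
$$

So $S_t$ is uniformly bounded on these spaces. Moreover, for $-k\le j<k$,

$$t\|v_t\|^2_{H^{j+1}}\le C\int_0^t\|v_s\|^2_{H^{j+1}}ds\le C\|f\|^2_{H^j}.$$

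Using this $2k$ times gives $\|S_tf\|_{H^k}\le Ct^{-k}\|f\|_{H^{-k}}$. By Sobolev embedding and (B.1),

$$|P_tf(x)|\le Ct^{-k}\|f\|_{H^{-k}}\qquad(f\in C_c^\infty).$$

This bound persists as $\iota\to0$. Hence $X_t(x)$ has a density with $\|p_t(x,\cdot)\|_{H^k}\le Ct^{-k}$. Since $k$ is arbitrary, Proposition 5.1 applies with $t_0=1$. ∎

### B.2. Sufficiency in Theorem 5.3

Condition (B1) holds in both parts of the theorem. Fix $\varepsilon=\varepsilon_0$, $\eta>0$ and a large integer $k$. Take $\varphi_0\in C_c^\infty(B(0,\eta/2))$ with $0\le\varphi_0\le1$ and $\varphi_0=1$ on $B(0,\eta/4)$. For $|y_0-x|\ge\eta$, put

$$\varphi=\varphi_0(\cdot-x),\qquad \chi=\varphi_0(\cdot-y_0).$$

We shall find $t_0=t_0(k,\eta)>0$ such that, for $t\le t_0$ and large $|\xi|$,

$$
\big|\mathbb E\,\chi(X_t(x))e^{i\xi\cdot X_t(x)}\big|\le C|\xi|^{d/2-k/8}, \tag{B.2}
$$

uniformly in $x$ and $y_0$. Since $k$ is arbitrary, Fourier inversion and Proposition 5.1 then give (DE).

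Let $f$ be the real or imaginary part of $\chi(y)e^{i\xi\cdot y}$, and let $v=v_t=S_tf$. Lemma 3.3 gives

$$
\|v_t\|_{H^j}\le C_j|\xi|^j\qquad(j\in\mathbb Z). \tag{B.3}
$$

By tameness, there is $m\ge1$ such that $\|g_r\|_{C_b^k}\le Cr^{-m}$ for $r\le\varepsilon$. Set

$$
\ell:=\tfrac k2\log|\xi|,\qquad r:=e^{-\ell/m},\qquad \omega:=e^{2\ell\varphi},\qquad \mathcal E(t):=\int v_t^2\,\omega .
$$

We take $|\xi|$ so large that $\ell\ge1$ and $r\le\varepsilon/2$, and we work in the regularized model with $\iota\le r/2$. Then $K_r$, $\lambda_r$ and $b_r$ are those of the original model. Constants below do not depend on $\xi$. Since $\varphi$ and $\chi$ have disjoint supports, $\mathcal E(0)\le C$.

**Step 1: a weighted energy inequality.** We have

$$A=G_r-\lambda_r+(K_r-K_\varepsilon),\qquad 2vG_rv\le G_r(v^2)-Q\nabla v\cdot\nabla v.$$

Therefore

$$
\mathcal E'\le\int v^2\,(G_r^*\omega-2\lambda_r\omega)-\int\omega\,Q\nabla v\cdot\nabla v+2\int\omega|v|\,|(K_r-K_\varepsilon)v|. \tag{B.4}
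$$

The kernel $g_r-g_\varepsilon$ vanishes for $|x-y|>c_0\varepsilon$ and has $C_b^k$ norm at most $Ce^\ell$. Write $v=\sum_{|\alpha|\le k}\partial^\alpha v_\alpha$ with $\|v_\alpha\|_2\le C\|v\|_{H^{-k}}$. Integration by parts and Schur's test give

$$\|(K_r-K_\varepsilon)v\|_2\le Ce^\ell\|v\|_{H^{-k}}.$$

Since $\omega\le e^{2\ell}$, the last term of (B.4) is at most $\mathcal E+Ce^{4\ell}\|v\|^2_{H^{-k}}$.

We next bound the three parts of $G_r^*\omega$. Put $\tau:=\operatorname{tr}Q$ and $\beta_r:=|\int_{|\zeta|\le1}\zeta h_r\,d\zeta|$.

* We have $\gamma(\cdot,\zeta)=\partial_\zeta\gamma(\cdot,0)\zeta+O(|\zeta|^2)$ in $C_b^1$. Thus $\|b_r\|_{C_b^1}\le C(1+\beta_r)$, and the drift contributes at most $C\ell(1+\beta_r)\omega$.
* The diffusion contributes at most $C(\ell+\ell^2\tau)\omega$.
* By (C.1) below, $|R_\zeta^*\omega|\le C|\zeta|^2\ell^2e^{C\ell r}\omega$ for $|\zeta|\le r$. The jumps therefore contribute at most $C\ell^2e^{C\ell r}r^\kappa\omega\le C\omega$.

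The definition of $\phi_r$ gives

$$\lambda_r=\int\lambda(rs)\varrho(s)\,ds\ge\lambda(r),\qquad \beta_r\le\int\beta(rs)\varrho(s)\,ds.$$

So (B1) implies $\ell\beta_r\le\delta m\lambda_r+C_\delta\ell$ for every $\delta>0$. Choosing $\delta$ small, we obtain

$$
\mathcal E'\le C\ell\,\mathcal E+Ce^{4\ell}\|v\|^2_{H^{-k}}+\int\omega v^2(C_1\ell^2\tau-\lambda_r)-\int\omega\,Q\nabla v\cdot\nabla v. \tag{B.5}
$$

**Step 2: removing the term of order $\ell^2$.** We claim that

$$
\mathcal E'\le C\ell\,\mathcal E+Ce^{4\ell}\|v\|^2_{H^{-k}}. \tag{B.6}
$$

Under (B2), $\lambda_r\ge C_1\ell^2\|\tau\|_\infty$ for large $\ell$, so (B.6) follows at once.

Suppose instead that $Q\ge c\tau\,\mathrm{Id}$. With $c\le1/d$, this inequality is preserved by the regularization. Put

$$\rho:=\tau(\tau+\ell^{-2})^{-1/2},\qquad w:=\rho\,e^{\ell\varphi}v.$$

Since $\tau\ge0$ has bounded second derivatives, $|\nabla\tau|^2\le C\tau$. It follows that

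$$
\rho^2\le\tau\le2\rho^2+\ell^{-2},\qquad|\nabla\rho|\le C,\qquad\|\rho\|_{C_b^k}\le C\ell^{2k+1}.
$$

Consequently,

$$
\|\nabla w\|_2^2\le3\int\omega\tau|\nabla v|^2+C\mathcal E+C\ell^2\|w\|_2^2,\qquad
\|w\|_{H^{-k}}\le C\ell^{3k+1}e^\ell\|v\|_{H^{-k}} .
$$

For $\delta\in(0,1)$, Plancherel's theorem gives

$$\ell^2\|w\|_2^2\le\delta\|\nabla w\|_2^2+C_\delta\ell^{2k+2}\|w\|^2_{H^{-k}}.$$

For small $\delta$, the term $C\delta\ell^2\|w\|_2^2$ arising on the right can be absorbed on the left. This leaves

$$
\ell^2\|w\|_2^2\le6\delta\int\omega\tau|\nabla v|^2+C\mathcal E+C_\delta e^{4\ell}\|v\|^2_{H^{-k}}.
$$

Finally, $\ell^2\int\omega\tau v^2\le2\ell^2\|w\|_2^2+\mathcal E$. If $12C_1\delta\le c$, the resulting gradient term is cancelled by the last term of (B.5). This proves (B.6).

**Step 3: conclusion.** By (B.3) and the choice of $\ell$, we have $e^{4\ell}\|v\|^2_{H^{-k}}\le C$. Gronwall's lemma gives

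$$\mathcal E(t)\le Ce^{C\ell t}\le Ce^\ell\qquad\text{for }t\le t_0,$$

where $t_0>0$ is independent of $\xi$. Since $\omega=e^{2\ell}$ on $B(x,\eta/4)$,

$$\|v_t\|_{L^2(B(x,\eta/4))}\le Ce^{-\ell/2}=C|\xi|^{-k/4}.$$

Apply the interpolation inequality $\|u\|_\infty\le C\|u\|_2^{1/2}\|u\|_{H^d}^{1/2}$ to a cut-off of $v_t$ supported in this ball. With (B.3), it gives $|v_t(x)|\le C|\xi|^{d/2-k/8}$. By (B.1) and (B.3), $P_tf(x)$ obeys the same bound. Letting $\iota\to0$ for each fixed $\xi$ proves (B.2). ∎

### B.3. Necessity in Theorem 5.3

Represent $X$ as the solution of its SDE. With probability $e^{-t\lambda(r)}$, the driving Lévy process has no jump larger than $r$ before time $t$. On this event, $X$ agrees up to time $t$ with a process $Y$ that is independent of the event and satisfies

$$
dY=B_r(Y)\,dt+Q^{1/2}(Y)\,dW+dM,\qquad B_r:=b-\int_{r<|\zeta|\le1}\gamma(\cdot,\zeta)h(\zeta)\,d\zeta .
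$$

Here $M$ is the martingale of compensated jumps with $|\zeta|\le r$. By tameness and Doob's inequality,

$$
\mathbb P\Big(\sup_{t\le1}|M_t|\le Cr^{\kappa/2}\Big)\ge\tfrac12. \tag{B.7}
$$

Under (DE), the densities are bounded on each $U_\eta(x)$, uniformly for small $t$. We contradict this in both cases.

*Part 1.* Let $Q\equiv0$ and suppose that (B1) fails. Then there are $\delta>0$ and a sequence $r\to0$ along which

$$\beta(r)\to\infty,\qquad \lambda(r)\le\delta^{-1}\beta(r)\log(1/r).$$

By (A2), along this sequence we eventually have $|B_r|\ge c\beta(r)$ and $\|B_r\|_{C_b^1}\le C\beta(r)$.

Fix a small $s>0$ and let $t=s/\beta(r)$, so that $t\to0$. Let $y_r$ be the value at time $t$ of the solution of $\dot y=B_r(y)$ started at $x$. Then

$$cs/2\le cs-Cs^2\le|y_r-x|\le Cs.$$

Gronwall's lemma gives $|Y_t-y_r|\le e^{Cs}\sup_{t'\le t}|M_{t'}|$. With (B.7),

$$
\mathbb P\big(|X_t(x)-y_r|\le Cr^{\kappa/2}\big)\ge\tfrac12e^{-t\lambda(r)}\ge\tfrac12r^{s/\delta}.
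$$

Bounded densities would make the left-hand side $O(r^{d\kappa/2})$. This is impossible if $s<\delta d\kappa/2$.

*Part 2.* Let $X$ be a Lévy process with $0<\operatorname{rank}Q<d$, and suppose that (B2) fails. Then $\lambda(r)\le D\log^2(1/r)$ along a sequence $r\to0$. Take $t=s/\log(1/r)$. Since $\beta(r)\le C\lambda(r)^{1/2}$, we have

$$e^{-t\lambda(r)}\ge r^{Ds},\qquad |tB_r|\le C_1s.$$

The Gaussian vector $Q^{1/2}W_t$ is non-degenerate on the range of $Q$. Hence, for $t\le1$,

$$\mathbb P\big(2C_1s\le|Q^{1/2}W_t|\le3C_1s\big)\ge c(s)\,e^{-C_2s^2/t}=c(s)\,r^{C_2s}.$$

The constants $C_1,C_2>0$ do not depend on $s$ or $r$. Now use (B.7) and the independence of $W$ and $M$. With probability at least $\frac12c(s)r^{(D+C_2)s}$, the point $X_t(x)$ lies within $Cr^{\kappa/2}$ of the set

$$\{x+tB_r+z:\ z\in\operatorname{range}Q,\ 2C_1s\le|z|\le3C_1s\}.$$

This set lies in a proper affine subspace, so its neighbourhood has volume $O(r^{\kappa/2})$. For small $r$, the neighbourhood is contained in $U_{C_1s/2}(x)$. This contradicts bounded densities if $(D+C_2)s<\kappa/2$. ∎

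### B.4. Proof of Theorem 5.4

Take $x=0$; no regularization is needed here. Let $\mu_t$ be $e^{-\lambda_\varepsilon t}$ times the law at time $t$ of the Lévy process with generator $G_\varepsilon$. Then $\int e^{z\cdot y}\mu_t(dy)=e^{t\Psi(z)}$, and the law of $X_t$ is

$$\mu_t+\sum_{n\ge1}\frac{t^n}{n!}\,\mu_t*h_\varepsilon^{*n}.$$

The series is bounded in $C_b^\infty$ for $t\le1$. By Proposition 5.1, (DE) is therefore equivalent to the following property: for all $k$ and $\eta$, the measures $\mu_t$ have densities bounded in $C^k(U_\eta(0))$, uniformly for small $t$.

*Sufficiency.* We use the logarithmic contour from the Paley–Wiener theory of singular supports (cf. [10, Theorem 7.3.8]). Put $\langle\xi\rangle:=(4+|\xi|^2)^{1/2}$ and $R:=2(k+d+2)/\eta$. By (5.2), applied with $2R$, there is $D\ge1$ such that

$$\operatorname{Re}\Psi(u+i\xi)\le D\log\langle\xi\rangle\qquad\text{for all }\xi\text{ and }|u|\le R\log\langle\xi\rangle .$$

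Let $|y_0|\ge\eta$, $\mathbf e=y_0/|y_0|$ and $f\in C_c^\infty(B(y_0,\eta/2))$. Then $\mathbf e\cdot y\ge\eta/2$ on the support of $f$. With $F(z):=\int f(y)e^{-z\cdot y}dy$, Fourier inversion gives

$$
\int\partial^\alpha f\,d\mu_t=(2\pi)^{-d}\int z^\alpha F(z)e^{t\Psi(z)}\Big|_{z=i\xi}\,d\xi .
$$

Apply Cauchy's theorem in the coordinate along $\mathbf e$ to move the contour to $z=i\xi+R\log\langle\xi\rangle\,\mathbf e$. This is allowed because, between the two contours, $F$ decreases rapidly and $e^{t\Psi}$ grows at most polynomially.

On the new contour the Jacobian is bounded and $|F(z)|\le\|f\|_1\langle\xi\rangle^{-R\eta/2}$. For $|\alpha|\le k$ and $t\le1/D$, we get

$$\Big|\int\partial^\alpha f\,d\mu_t\Big|\le C\|f\|_1\int\langle\xi\rangle^{-d-1}d\xi .$$

Thus the derivatives of $\mu_t$ up to order $k$ are uniformly bounded functions on $U_\eta(0)$. Since $k$ is arbitrary, (DE) follows.

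*Necessity.* Fix $R>0$ and an integer $k>6R+1$. Choose $t_0\le1$ so that the densities of $\mu_t$, $t\le t_0$, are bounded in $C^k(U_1(0))$. Take $\chi\in C_c^\infty(B(0,4))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,3)$.

For $z=u+i\xi$ with $|u|\le R\log|\xi|$, a direct computation gives

$$A_\varepsilon(\chi e^{z\cdot y})=e^{z\cdot y}\big(\Psi(z)\chi+q_z\big),$$

where

$$
q_z(y)=G_\varepsilon\chi(y)+Qz\cdot\nabla\chi(y)+\int(e^{z\cdot\zeta}-1)\big(\chi(y+\zeta)-\chi(y)\big)\bar h_\varepsilon(\zeta)\,d\zeta .
$$

The function $q_z$ is supported in $\{2\le|y|\le5\}$, and $\|q_z\|_{C^k_b}\le C(1+|z|)e^{|u|}$. Integrating by parts $k$ times shows that, for large $|\xi|$ and all $t\le t_0$,

$$J(t):=\int e^{z\cdot y}q_z\,d\mu_t\qquad\text{satisfies}\qquad|J(t)|\le C|\xi|^{1-k+6R}\le\tfrac12.$$

The function $\Phi(t):=\int\chi e^{z\cdot y}d\mu_t$ solves $\Phi'=\Psi(z)\Phi+J$ with $\Phi(0)=1$. If $\operatorname{Re}\Psi(z)\ge0$, it follows that

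$$
e^{4|u|}\ge|\Phi(t_0)|=e^{t_0\operatorname{Re}\Psi(z)}\Big|1+\int_0^{t_0}e^{-s\Psi(z)}J(s)\,ds\Big|\ge\tfrac12e^{t_0\operatorname{Re}\Psi(z)} .
$$

Hence $\operatorname{Re}\Psi(z)\le(4R\log|\xi|+\log2)/t_0$, which is (5.2). ∎

## Appendix C: Proofs of the auxiliary lemmas

**Proof of Lemma 2.1.** (1) By (A2) and the chain rule, the inverse of $\gamma(x,\cdot)$ has bounded derivatives of positive order in both variables. With (A3), this gives $g_\varepsilon\in C_b^\infty$. Since $g_\varepsilon\ge0$ and $\int g_\varepsilon(x,y)\,dy=\lambda_\varepsilon(x)$, integration by parts yields

$$\int|\partial_y^\alpha g_\varepsilon|^2dy\le\lambda_\varepsilon(x)\|\partial_y^{2\alpha}g_\varepsilon\|_\infty .$$

Boundedness of $K_\varepsilon$ on $C_b^k$ follows by differentiating its first expression under the integral sign.

(2) The operators $R_\zeta$ and $R_\zeta^*$ vanish at $\zeta=0$, together with their first $\zeta$-derivatives. Their second $\zeta$-derivatives are sums of differential operators of order at most two with $C_b^\infty$ coefficients, possibly composed with $\Theta_\zeta^{\pm1}$. Taylor's formula gives

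$$
|R_\zeta u(y)|+|R^*_\zeta u(y)|\le C|\zeta|^2\max_{|\alpha|\le2}\ \sup_{|y'-y|\le c_0|\zeta|}|\partial^\alpha u(y')| . \tag{C.1}
$$

Composition with $\Theta_\zeta^{\pm1}$ is uniformly bounded on $W^{k,q}$. So the same Taylor formula gives

$$\|R_\zeta u\|_{W^{k,q}}+\|R_\zeta^*u\|_{W^{k,q}}\le C|\zeta|^2\|u\|_{W^{k+2,q}}.$$

The norms of $I_\varepsilon$ and $I_\varepsilon^*$ from $W^{k+2,q}$ to $W^{k,q}$ are therefore at most

$$C\sum_{|\alpha|\le k+2}\int_{|\zeta|\le\varepsilon}|\zeta|^2\sup_x|\partial_x^\alpha h|\,d\zeta,$$

which tends to zero with $\varepsilon$. The cases $j\le-2$ follow by duality, and $j=-1$ by interpolation. The remaining part of $A_\varepsilon$ is a differential operator with $C_b^\infty$ coefficients.

(3) The value $A_\varepsilon f(x)$ depends only on $f$ near the closed ball of radius $c_0\varepsilon$ around $x$. ∎

**Proof of Lemma 3.1.** For $0\le f\in\mathcal W$,

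$$\frac d{dt}\int S_tf=\int(A^*1)S_tf\le C\int S_tf.$$

The $L^1$ bound follows from Gronwall's lemma, positivity and density.

The regularized generator is $L^\iota=L-I_\iota+\frac\iota2\Delta$. By the proof of Lemma 2.1, it converges to $L$ in operator norm from $C_b^{k+2}$ to $C_b^k$, for every $k$. So its powers converge on $C_b^\infty$.

Let $\theta$ be smooth, equal to $0$ near the origin and to $1$ outside the unit ball. By (A3) and $|\gamma|\le c_0|\zeta|$,

$$\sup_\iota\|L^\iota\theta((\cdot-x)/R)\|_\infty\to0\qquad(R\to\infty).$$

Optional stopping then gives compact containment of the regularized processes. Together with $\sup_\iota\|L^\iota f\|_\infty<\infty$ for $f\in C_b^\infty$, this implies tightness of their laws [4, Theorems 3.9.1 and 3.9.4]. Since $L^\iota f\to Lf$ uniformly, every limit point solves the martingale problem for $L$ [4, Lemma 4.5.1].

By (A4), the laws converge to that of $X(x)$. Hence $P_tf(x)\to\mathbb Ef(X_t(x))$ outside a countable set of times. All these functions of $t$ are Lipschitz with a common constant, so convergence holds at every $t$. ∎

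**Proof of Lemma 3.3.** For $k\ge0$, let $\langle f,u\rangle_{(k)}=\sum_{|\alpha|\le k}\int\partial^\alpha f\,\partial^\alpha u$, with norm $\|\cdot\|_{(k)}$. It suffices to show that

$$\langle Af,f\rangle_{(k)}\le C\|f\|_{(k)}^2,\qquad \langle A^*f,f\rangle_{(k)}\le C\|f\|_{(k)}^2$$

for real $f\in\mathcal W$. Gronwall's lemma then bounds $S_t$ and $S_t^*$ on $H^k$, and duality gives the negative indices.

*First-order terms.* After one integration by parts, an operator of order at most one contributes $O(\|f\|_{(k)}^2)$. The constant is proportional to the $C_b^{k+1}$ norm of its coefficients.

*Second-order terms.* Put $u_l=\partial^{\alpha-e_l}f$ when $\alpha_l>0$. Summing over $i,j$, we have

$$
\int\partial^\alpha(Q_{ij}\partial_{ij}f)\,\partial^\alpha f
=-\int Q\nabla\partial^\alpha f\cdot\nabla\partial^\alpha f+\sum_l\alpha_l\int(\partial_lQ_{ij})\,\partial_{ij}u_l\,\partial_lu_l+O(\|f\|_{(k)}^2).
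$$

The first term is non-positive. By the symmetry of $Q$, each integral in the sum equals

$$-\tfrac12\int(\partial_lQ_{ij})\,\partial_l(\partial_iu_l\,\partial_ju_l)+O(\|f\|^2_{(k)}).$$

One more integration by parts shows that it is $O(\|f\|^2_{(k)})$.

*Jump terms.* Let $T_\zeta$ be the map $f\mapsto f\circ\Theta_\zeta$ or its adjoint, and put $D_\zeta:=\frac{d}{ds}T_{s\zeta}|_{s=0}$. Then $R_\zeta$, respectively $R_\zeta^*$, equals $T_\zeta-\mathrm{Id}-D_\zeta$ up to a first-order operator whose coefficients are $O(|\zeta|^2)$ in $C_b^{k+1}$.

Set $n(\zeta):=\|T_\zeta f\|^2_{(k)}$. The chain rule and a change of variables give

$$n(\zeta)=\sum_{|\alpha|,|\alpha'|\le k}\int c_{\alpha\alpha'}(x,\zeta)\,\partial^\alpha f\,\partial^{\alpha'}f\,dx,$$

where the $c_{\alpha\alpha'}$ are bounded with all their derivatives for $|\zeta|\le\varepsilon_0$. Hence $|\nabla^2n|\le C\|f\|^2_{(k)}$. Moreover,

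$$2\langle T_\zeta f-f,f\rangle_{(k)}\le n(\zeta)-n(0),\qquad 2\langle D_\zeta f,f\rangle_{(k)}=\zeta\cdot\nabla n(0).$$

It follows that

$$2\langle(T_\zeta-\mathrm{Id}-D_\zeta)f,f\rangle_{(k)}\le n(\zeta)-n(0)-\zeta\cdot\nabla n(0)\le C|\zeta|^2\|f\|^2_{(k)}.$$

Since $h$ does not depend on $x$, we can integrate this inequality against $\bar h_\varepsilon(\zeta)\,d\zeta$. This completes the proof. ∎
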